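# Optimal Average Case Column Subset Selection for Entrywise $\ell_1$-Norm Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A=A^*+\Delta$, where $A^*$ is any $n\times d$ matrix of rank $k$ and $\Delta$ has i.i.d. entries. For symmetric noise with a bounded $p$-th moment, $p>1$, and $n=d$, Song, Woodruff and Zhong found $\mathrm{poly}(k/\epsilon)+O(k\log n)$ columns that fit $A$ with $\ell_1$ error $(1+\epsilon)\|\Delta\|_1$. We show that the optimal number of columns is $\Theta_p\big((\sqrt k/\epsilon)^{p/(p-1)}\big)$ for $1<p\le2$, and $\Theta_p(k/\epsilon^2)$ for $p\ge 2$. Our algorithm attains this bound in nearly linear time for all $n,d,k,\epsilon$, and assumes mean zero in place of symmetry. Moments above the first are unnecessary: for every noise distribution with mean zero, a number of columns independent of $n$ and $d$ suffices. On worst case inputs, the same algorithm gives an $O(\sqrt k)$-approximation with $9k$ columns.

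## 1 Introduction

Low rank approximation in the Frobenius norm is solved by the singular value decomposition (SVD), but a few large errors can dominate that solution. A standard robust alternative is to minimize the entrywise $\ell_1$ error. Write
$$\mathrm{OPT}=\min_{\mathrm{rank}(B)\le k}\|A-B\|_1 .$$
Computing OPT is NP-hard [GV18]. A $\mathrm{poly}(k)\log d$ approximation can be found in nearly linear time [SWZ17], while the known approximation schemes take time exponential in $k$ [BBB+19, MW21]. (See [ABH26] for recent progress on $\ell_p$ error with even $p>2$.)

In *column subset selection*, the approximation must be spanned by a few columns of $A$. Following [SWZ17, CGK+17], Mahankali and Woodruff [MW21] obtained ratio $O(\sqrt k\log^{3/2}k)$ with $O(k\log k\log d)$ columns. Woodruff and Yasuda [WY23] obtained ratio $O(\sqrt{k\log\log k})$ with $O(k\log\log k\log^2d)$ columns. With $\mathrm{poly}(k)$ columns, no ratio $k^{1/2-\Omega(1)}$ is possible [SWZ17].

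Song, Woodruff and Zhong [SWZ19] showed that this barrier disappears when $A$ is a square rank-$k$ matrix plus i.i.d. noise $\Delta$. They reach error $(1+\epsilon)\|\Delta\|_1$ if the noise is symmetric, has a bounded $p$-th moment for some $p\in(1,2)$, and $k,1/\epsilon=n^{o(1)}$. With $p'=p/(p-1)$, the parameters in their proof multiply out to
$$\widetilde O\big((k/\epsilon)^{p'(p'+2)}\big)+O(k\log n)$$
columns, so the exponent exceeds $8$. They also proved that under Cauchy noise, which has no mean, $n^{o(1)}$ columns cannot give error below $1.002\|\Delta\|_1$. We know of no later improvement in this model.

**Notation.** Throughout, $A\in\mathbb R^{n\times d}$ and $N=n+d$. For a matrix $M$, we write $M_j$ for a column, $M^i$ for a row, $M_S$ for the columns indexed by $S$, and $\sigma_l(M)$ for the $l$-th singular value. The entrywise $\ell_1$, Frobenius, spectral and nuclear norms are $\|M\|_1$, $\|M\|_F$, $\|M\|$ and $\|M\|_*$. We also use
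$$\|M\|_{\infty\to1}=\max_{x\in\{\pm1\}^n,\ y\in\{\pm1\}^d}x^\top My\ \le\ \|M\|_1 .$$
A *weighting* is a pair $\omega=(r,w)$ of positive vectors $r\in\mathbb R^n$ and $w\in\mathbb R^d$. Its *mass* $|\omega|$ is the sum of all $N$ coordinates. With $D_r=\mathrm{diag}(r)$, put
$$M[\omega]=D_r^{-1/2}MD_w^{-1/2}.$$
The uniform weighting $u$ has $r_i=1/n$ and $w_j=1/d$. Running times count real arithmetic operations, with the usual convention that an $n\times m$ SVD costs $O(nm^2)$. Low rank matrices are stored in factored form, and $\widetilde O$ hides powers of $\log N$.

### 1.1 Our Results

**Theorem 1.1** (Informal version of Theorem 2.10). *Let $A=A^*+\Delta$, where $\mathrm{rank}(A^*)\le k$ and the entries of $\Delta$ are independent copies of a variable $Z$ with $\mathbf EZ=0$. Let $\epsilon\in(0,1)$. There is an $s$, depending only on $k$, $\epsilon$ and the law of $Z$, such that in time $\widetilde O(nd+N\,\mathrm{poly}(s))$ one can find $S$ and $X$ with $|S|\le 9s$ and*
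$$\|A_SX-A\|_1\le(1+\epsilon)\|\Delta\|_1$$
*with probability at least $0.99$. If $(\mathbf E|Z|^p)^{1/p}\le\kappa\,\mathbf E|Z|$ for some $p\in(1,2]$, one can take*
$$s=\big\lceil(C\kappa\sqrt k/\epsilon)^{p/(p-1)}\big\rceil,$$
*where $C$ is an absolute constant.*

This removes the $k\log n$ term, the symmetry assumption, and the restrictions on $k$ and $\epsilon$ from [SWZ19], at the same running time. It also settles the case left open between their algorithm and their Cauchy lower bound, in which only the first moment exists. The new column count is optimal.

**Theorem 1.2** (Hardness, informal version of Theorem B.4). *Fix $p>1$ and let $\bar p=\min(p,2)$. For all $k$, $\epsilon$ and $n=d\ge\mathrm{poly}(k/\epsilon)$, there are a matrix $A^*$ of rank at most $k$ and a symmetric $Z$ with $\mathbf E|Z|^p=O_p((\mathbf E|Z|)^p)$ for which the following holds with probability at least $1-2/n$. Error $(1+\epsilon)\|\Delta\|_1$ requires $\Omega_p\big((\sqrt k/\epsilon)^{\bar p/(\bar p-1)}\big)$ columns.*

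Optimality here is over the class of distributions with a bounded $p$-th moment. We do not claim it for each individual distribution.

Theorem 1.1 follows from a guarantee for deterministic noise, which also improves the worst case bounds.

**Theorem 1.3** (Worst case inputs). *For every $A$, in time $\widetilde O(nd+N\,\mathrm{poly}(k))$ and with probability at least $0.99$, one can find:*

1. *a set $S$ of at most $9k$ columns and a matrix $X$ with $\|A_SX-A\|_1=O(\sqrt k)\,\mathrm{OPT}$;*
2. *a matrix $\widehat A$ of rank at most $k$ with $\|\widehat A-A\|_1=O(k)\,\mathrm{OPT}$.*

Part 1 removes every logarithmic factor from the ratios and column counts of [MW21, WY23] quoted above. Part 2 sharpens the $\mathrm{poly}(k)$ ratio that [MW21] gives for rank $k$.

### 1.2 Our Techniques

**Measuring noise in the $\infty\to1$ norm.** Mean-zero noise cancels in this norm, so $\|\Delta\|_{\infty\to1}$ is much smaller than $\|\Delta\|_1$. On matrices of rank $O(k)$, however, the two norms differ by a factor of only $O(\sqrt k)$. It therefore suffices to approximate $A$ within a constant factor in the $\infty\to1$ norm, using rank $2k$.

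By Grothendieck's theorem, some weighting of bounded mass turns this into a spectral norm problem. The factorization was used for column selection in [Tro09] and for regularizing random matrices in [LLV17]. Rescaling before an SVD also underlies the $\ell_1$ estimator of [JO20]. Our difficulty is that the right weighting depends on the unseen matrix $\Delta$.

**Finding the weighting.** If the weighted matrix has $2k$ large singular values, at least $k$ of the corresponding directions are due to noise. Their leverage scores then correlate with the unknown weighting, and multiplicative weights [AHK12] makes progress.

To make this fast, we first replace $A$ by a proxy of low rank. As in [BBB+19, MW21], we subtract a crude solution. We then balance a Huber-type loss of the residual across rows and columns, by a contraction modelled on the Lewis weight iteration of [CP15].

**Selecting columns.** Sampling $s$ columns by leverage scores [DMM08] averages out the noise. It does not reproduce the low rank part exactly, which matters because that part may be arbitrarily large. We cancel the discrepancy with $O(k)$ further columns chosen by dual set sparsification [BDM14]. The discrepancy has relative size $\sqrt{k/s}$, so these columns add little noise. No subspace embedding is needed, and so no $\log k$ is lost.

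The lower bound is outlined in Appendix B.

## 2 $\ell_1$-Norm Column Subset Selection

We use five known subroutines.

**Crude approximation** [SWZ17]. In time $O(nd)+N\,\mathrm{poly}(k)$ one finds, with constant probability, a matrix $B_0$ of rank at most $k$ with $\|A-B_0\|_1\le K\cdot\mathrm{OPT}$. Here $K=\mathrm{poly}(k)\log N\ge1$. The best of $O(1)$ runs fails with probability at most $10^{-4}$.

**Approximate SVD** [HMT11, Theorems 9.2 and 10.6, with Markov's inequality]. Given $M$ and $m\ge2$, one finds $M'$ of rank at most $2m$ with $\|M-M'\|\le2\sigma_{m+1}(M)$. This takes $O(\log N)$ products of $M$ or $M^\top$ with $2m$-column matrices. The failure probability can be made any inverse polynomial in $N$.

**Lewis weights** [CP15]. Given a basis of an $m$-dimensional subspace of $\mathbb R^n$, one finds in time $\widetilde O(n\,\mathrm{poly}(m))$ numbers $\lambda_i\ge0$ with sum $O(m)$ such that $|z_i|\le\lambda_i\|z\|_1$ for every $z$ in the subspace.

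**Dual set sparsification** [BDM14, spectral–Frobenius version]. Let $V\in\mathbb R^{d\times t}$ have orthonormal columns, and let $w\in\mathbb R^d_{\ge0}$. In time $O(dt^3)$ one finds a diagonal $T\succeq0$ with at most $4t$ nonzero entries such that
$$V^\top TV\succeq I/4,\qquad \sum_jT_{jj}w_j\le\sum_jw_j .$$
If $4t>d$, take $T=I$.

**Rectangular multiplication** [Cop82]. A $b\times b^{0.17}$ matrix can be multiplied by a $b^{0.17}\times b$ matrix in time $\widetilde O(b^2)$. By [BS83], the same holds for the other orders of these dimensions. Splitting into blocks with $b=\ell^6$, any product with dimensions $n,d,\ell$ costs $\widetilde O(nd+N\,\mathrm{poly}(\ell))$.

The procedures BALANCE, REWEIGHT and SELECT below come from Lemmas 2.5–2.7. The absolute constant $C_2$ is fixed in the proof of Lemma 2.8.

> **Algorithm 1.** Input: $A$ and integers $1\le k\le s\le\min(n,d)$.
>
> 1. Compute the crude approximation $B_0$ and put $R_0=A-B_0$. If $R_0=0$, return a column basis of $A$, exact coefficients $X$, and $\widehat A=A$. Set $m=\lceil128kK^2s\rceil$.
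> 2. Try the guesses $\gamma=2^i\|R_0\|_1/(2K\sqrt s)$, $i=0,1,\dots$, until one is not rejected.
>    - (a) Let $\omega_1=\mathrm{BALANCE}(R_0,m\gamma,\gamma,u)$. Reject if $|\omega_1|>104$.
>    - (b) Find $B_1$ of rank at most $2m$ with $\|(R_0-B_1)[\omega_1]\|\le2\sigma_{m+1}(R_0[\omega_1])$. Put $P=B_0+B_1$.
>    - (c) Let $\omega_2=\mathrm{REWEIGHT}(P,3000\gamma)$. Reject if it fails. Define $B$ and $\widehat A$ by letting $B[\omega_2]$ and $\widehat A[\omega_2]$ be the rank-$2k$ and rank-$k$ truncated SVDs of $P[\omega_2]$.
>    - (d) Let $\omega_3=\mathrm{BALANCE}(A-B,s\gamma,\gamma,\omega_1+\omega_2)$. Reject if $|\omega_3|>C_2$.
> 3. Let $(S,X)=\mathrm{SELECT}(B,\omega_3,s)$. Return $S$, $X$ and $\widehat A$.

**Running time.** Suppose the subroutines succeed. The proof of Theorem 2.9 shows that there are $O(\log N)$ guesses. Each call to BALANCE has $\|R\|_1/\gamma\le\mathrm{poly}(N)$, where $R$ is its first argument. This holds in (a) by the choice of guesses, and in (d) by inequality (4) in Appendix A.5. These calls therefore cost $\widetilde O(nd)$. Every other step is a rectangular product or works on factored matrices of rank $O(m)=\widetilde O(\mathrm{poly}(s))$. The total is $\widetilde O(nd+N\,\mathrm{poly}(s))$.

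### 2.1 Properties of the Noise Matrix

For $v>0$ let $h(x;v)=x^2/(|x|+v)$. This function is convex in $x$, nonincreasing in $v$, and at most $\min(|x|,x^2/v)$. Define
$$H(M;\tau,\omega)=\sum_{i,j}h(M_{ij};\tau r_iw_j).$$
The analysis uses only the following property of the noise.

**Definition 2.1** (Tame noise). For $\gamma>0$, a matrix $\Delta$ is *$(s,\gamma)$-tame* if $\|\Delta\|_{\infty\to1}\le\gamma$ and $H(\Delta;s\gamma,u)\le\gamma$.

Tameness persists when $\gamma$ increases. Every $\Delta$ is $(s,\gamma)$-tame for $\gamma\ge\|\Delta\|_1$. Random noise is tame at a much smaller scale, governed by a truncated moment of the kind studied by Klass [Kla80].

**Lemma 2.2** (Random noise is tame). *Let $\Delta$ consist of independent copies of $Z$, where $\mathbf EZ=0$ and $\mathbf E|Z|=1$. Suppose $0<\delta\le1/200$ and*
$$\mathbf E\min\{|Z|,\ Z^2/(s\delta)\}\le\delta. \tag{1}$$
*Then $s\ge1/(4\delta^2)$. If also $s\le\min(n,d)$, then with probability at least $0.999$, $\Delta$ is $(s,10^4\delta nd)$-tame and $\|\Delta\|_1\ge nd/2$.*

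### 2.2 Definition of Balanced Weightings

We first record how weightings interact with the norms.

**Fact 2.3.**

- (a) *Increasing $\omega$ coordinatewise cannot increase any singular value of $M[\omega]$. Also $M[c\omega]=M[\omega]/c$.*
- (b) *$\|M\|_1\le\frac{|\omega|}2\|M[\omega]\|_F$ and $\|M\|_{\infty\to1}\le\frac{|\omega|}2\|M[\omega]\|$.*
- (c) *For every $M$ there is $\omega\ge u$ with $|\omega|=4$ and $\|M[\omega]\|\le2\|M\|_{\infty\to1}$. Hence $\|M\|_1\le4\sqrt{\mathrm{rank}(M)}\,\|M\|_{\infty\to1}$.*
- (d) *$H$ is nonincreasing in $\tau$ and $\omega$, and $H(M;\tau,\omega)\le\|M[\omega]\|_F^2/\tau$. Moreover $H(M+M';\tau,\omega)\le2H(M;\tau,\omega)+2H(M';\tau,\omega)$.*
- (e) *If $\Delta$ is $(s,\gamma)$-tame, then $\|\Delta\|_1\le2\sqrt s\,\gamma$.*

**Definition 2.4** (Balanced weighting). A weighting $\omega=(r,w)$ is *$(\tau,\gamma)$-balanced for $R$* if the numbers $h_{ij}=h(R_{ij};\tau r_iw_j)$ satisfy
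$$\sum_jh_{ij}\le\gamma r_i\ \text{ for all }i,\qquad\sum_ih_{ij}\le\gamma w_j\ \text{ for all }j.$$

Such a weighting splits $R$ into two parts. Put $R'_{ij}=\mathrm{sign}(R_{ij})h_{ij}$ and $R''=R-R'$. Direct calculation gives $(R''[\omega]_{ij})^2\le\tau h_{ij}$. Therefore
$$\|R'_j\|_1\le\gamma w_j,\qquad\|R''[\omega]_j\|_2^2\le\tau\gamma w_j,\qquad\|R'[\omega]\|\le\gamma. \tag{2}$$
The last bound is Schur's test:
$$|x^\top R'y|\le\Big(\sum h_{ij}x_i^2\Big)^{1/2}\Big(\sum h_{ij}y_j^2\Big)^{1/2}\le\gamma\|D_r^{1/2}x\|_2\|D_w^{1/2}y\|_2 .$$

### 2.3 Properties of the Weightings

The first lemma finds a balanced weighting whose mass competes with any other weighting, including one the algorithm cannot see.

**Lemma 2.5** (Balancing). *Given $\omega^0\ge u$, the deterministic procedure $\mathrm{BALANCE}(R,\tau,\gamma,\omega^0)$ returns a $(\tau,\gamma)$-balanced weighting $\omega\ge\omega^0$ for $R$. For every weighting $\omega'$,*
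$$|\omega|\le4|\omega^0|+8|\omega'|+8H(R;\tau,\omega')/\gamma.$$
*The running time is $O(nd\log\log(4+N\|R\|_1/\gamma))$.*

The second lemma finds a weighting under which the SVD works.

**Lemma 2.6** (Reweighting). *The deterministic procedure $\mathrm{REWEIGHT}(P,\Lambda)$ runs in time $\widetilde O(N\,\mathrm{poly}(\mathrm{rank}\,P))$. It either fails or returns $\omega$ with $|\omega|=2$ and*
$$\sum_{l=k+1}^{2k}\sigma_l(P[\omega])\le8k\Lambda. \tag{3}$$
*It does not fail if $\|(P-A^*)[\pi^*]\|\le\Lambda$ for some $A^*$ of rank at most $k$ and some weighting $\pi^*$ of mass $1$.*

The third lemma turns a low rank approximation into a column subset.

**Lemma 2.7** (Selection). *Let $A=B+R$ with $\mathrm{rank}(B)\le2k$, and let $s\ge k$. Suppose $\omega$ is $(s\gamma,\gamma)$-balanced for $R$, $|\omega|=O(1)$, and $\|R[\omega]\|=O(\gamma)$. In time $\widetilde O(N\,\mathrm{poly}(s))$, $\mathrm{SELECT}(B,\omega,s)$ returns $S$ with $|S|\le s+8k$ and $X$ of rank at most $2k$ such that*
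$$\mathbf E\|A_SX-B\|_1=O(\sqrt k\,\gamma).$$

Lemmas 2.5 and 2.6 together give the following description of Step 2.

**Lemma 2.8** (Analysis of one guess). *Suppose the crude approximation and the approximate SVD succeed.*

1. *If the guess $\gamma$ is accepted, then $\|(A-B)[\omega_3]\|=O(\gamma)$ and $\|B-\widehat A\|_1=O(k\gamma)$.*
2. *If $A=A^*+\Delta$ with $\mathrm{rank}(A^*)\le k$ and $\Delta$ is $(s,\gamma)$-tame, then the guess $\gamma$ is accepted.*

### 2.4 Main Result

**Theorem 2.9** (Deterministic noise). *Fix $A$ and $k\le s\le\min(n,d)$. With probability at least $0.999$, Algorithm 1 runs in time $\widetilde O(nd+N\,\mathrm{poly}(s))$ and returns $S,X,\widehat A$ with the following properties. We have $|S|\le s+8k$, $\mathrm{rank}(X)\le2k$ and $\mathrm{rank}(\widehat A)\le k$. For every decomposition $A=A^*+\Delta$ in which $\mathrm{rank}(A^*)\le k$ and $\Delta$ is $(s,\gamma)$-tame,*
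$$\|A_SX-A^*\|_1=O(\sqrt k\,\gamma),\qquad\|\widehat A-A^*\|_1=O(k\gamma).$$

*Proof.* If $R_0=0$, then $\Delta$ has rank at most $2k$ and Fact 2.3(c) gives the claim. So assume $R_0\ne0$.

Condition on the success of the subroutines. Applying Lemma 2.8(2) to the decomposition $A=B_0+R_0$ shows that any guess of size at least $\|R_0\|_1$ is accepted. Thus there are $O(\log(2K\sqrt s))=O(\log N)$ guesses, and the total failure probability of the subroutines can be made at most $2\cdot10^{-4}$.

Let $\widehat\gamma$ be the accepted guess. By Lemma 2.8(1), Lemma 2.7 applies. Markov's inequality then gives $\|A_SX-B\|_1=O(\sqrt k\,\widehat\gamma)$, except with probability $10^{-4}$. None of these events refers to a decomposition of $A$.

Now take any decomposition as in the statement. By Fact 2.3(e),
$$\|R_0\|_1\le K\|\Delta\|_1\le2K\sqrt s\,\gamma,$$
so the first guess is at most $\gamma$. Lemma 2.8(2) then gives $\widehat\gamma\le2\gamma$. By Lemma 2.8(1) and Fact 2.3(b),
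$$\|B-A^*\|_{\infty\to1}\le\|A-B\|_{\infty\to1}+\|\Delta\|_{\infty\to1}=O(\gamma).$$
Since $B-A^*$ has rank at most $3k$, Fact 2.3(c) gives $\|B-A^*\|_1=O(\sqrt k\,\gamma)$. Both bounds now follow from the triangle inequality. ∎

Theorem 1.3 follows by taking $s=k$, $A^*$ an optimal solution, and $\gamma=\mathrm{OPT}$. (If $\mathrm{OPT}=0$, a column basis of $A$ is exact.)

**Theorem 2.10** (Formal version of Theorem 1.1). *There is an absolute constant $c>0$ with the following property. Let $A=A^*+\Delta$, where $\mathrm{rank}(A^*)\le k$ and $\Delta$ consists of independent copies of $Z$, with $\mathbf EZ=0$ and $\mathbf E|Z|=1$. Let $\epsilon\in(0,1)$, and let the integer $s$ satisfy (1) with $\delta=c\epsilon/\sqrt k$. Given $A,k,s$, one can find in time $\widetilde O(nd+N\,\mathrm{poly}(s))$ a set $S$ of at most $9s$ columns and a matrix $X$ such that, with probability at least $0.99$,*
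$$\|A_SX-A\|_1\le(1+\epsilon)\|\Delta\|_1.$$
*Moreover:*

1. *Condition (1) holds for all sufficiently large $s$.*
2. *If $\mathbf E|Z|^p\le\kappa^p$ with $p\in(1,2]$, then (1) holds for all $s\ge(\kappa/\delta)^{p/(p-1)}$.*
3. *If $s\le\min(n,d)$ satisfies (1) with $\delta=c\epsilon/k$, then the matrix $\widehat A$, of rank at most $k$, satisfies $\|\widehat A-A\|_1\le(1+\epsilon)\|\Delta\|_1$ with probability at least $0.99$.*

*Proof.* If $s>\min(n,d)$, return a column basis of $A$. It has fewer than $s$ columns, has error zero, and takes time $O(Ns^2)$ to find.

Otherwise Lemma 2.2 gives $s\ge k$, and we run Algorithm 1. By Lemma 2.2 and Theorem 2.9, with probability at least $0.99$,
$$\|A_SX-A\|_1\le\|\Delta\|_1+O(\sqrt k\,\delta nd)\le\|\Delta\|_1+\epsilon nd/2\le(1+\epsilon)\|\Delta\|_1,$$
provided $c$ is small enough. Part 3 follows in the same way from the bound on $\widehat A$.

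Part 1 is dominated convergence. For Part 2, the inequality $\min(|z|,z^2/v)\le|z|^pv^{1-p}$ bounds the left side of (1) by $\kappa^p(s\delta)^{1-p}$, which is at most $\delta$. ∎

The normalization $\mathbf E|Z|=1$ loses no generality, since the algorithm does not use the scale of the noise. If $Z$ has a nonzero mean, the theorem applies with rank $k+1$ and benchmark $\|\Delta-\mathbf E\Delta\|_1$.

## A Missing Proofs in Section 2

We use symmetrization and contraction [LT91, Chapters 4 and 6] in the following form. Let $(z_i,\psi_i)$ be independent pairs, where $z_i$ is a random vector and $\psi_i$ is a $1$-Lipschitz function with $\psi_i(0)=0$. Let $\xi_i$ be independent uniform signs. For any bounded set of vectors $y$,
$$\mathbf E\sup_y\sum_i\big(\psi_i(\langle z_i,y\rangle)-\mathbf E\psi_i(\langle z_i,y\rangle)\big)\le2\,\mathbf E\sup_y\Big\langle\sum_i\xi_iz_i,\ y\Big\rangle. \tag{SC}$$

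### A.1 Proof of Lemma 2.2

Let $Z'=Z\mathbf 1\{|Z|>s\delta\}$ and $Z''=Z-Z'$. By (1), $\mathbf E|Z'|\le\delta$ and $\mathbf E(Z'')^2\le s\delta^2$. Hence $1\le\delta+\delta\sqrt s$, which gives $s\ge1/(4\delta^2)$.

Since $\mathbf EZ=0$, we can write $\Delta=\Delta'+\Delta''$, where the two matrices consist of copies of $Z'-\mathbf EZ'$ and $Z''-\mathbf EZ''$. The first satisfies $\mathbf E\|\Delta'\|_1\le2\delta nd$. The entries of the second have standard deviation at most $\sigma=\delta\sqrt s$.

We have $\|\Delta''\|_{\infty\to1}=\max_y\sum_i|(\Delta'')^iy|$ over $y\in\{\pm1\}^d$, and each term has mean at most $\sigma\sqrt d$. By (SC),
$$\mathbf E\|\Delta''\|_{\infty\to1}\le n\sigma\sqrt d+2\,\mathbf E\Big\|\sum_i\xi_i(\Delta'')^i\Big\|_1\le n\sigma\sqrt d+2d\sigma\sqrt n\le3\delta nd.$$
Thus $\mathbf E\|\Delta\|_{\infty\to1}\le5\delta nd$.

For $\gamma=10^4\delta nd$, condition (1) also gives $\mathbf EH(\Delta;s\gamma,u)\le\delta nd$. By Markov's inequality, tameness fails with probability at most $6\cdot10^{-4}$.

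Finally, $\|\Delta\|_1$ dominates a sum of $nd$ independent copies of $|Z''|$. This sum has mean at least $3nd/4$ and variance at most $nds\delta^2$. By Chebyshev's inequality, it is below $nd/2$ with probability at most $16\delta^2\le4\cdot10^{-4}$. ∎

### A.2 Proof of Fact 2.3

For (a), increasing $\omega$ multiplies $M[\omega]$ on both sides by contractions. Part (b) follows from Cauchy–Schwarz and $(\sum r_i\sum w_j)^{1/2}\le|\omega|/2$.

For (c), Grothendieck's factorization theorem [Pis12] gives probability vectors $r,w$ such that, for all $x$ and $y$,
$$|x^\top My|\le2\|M\|_{\infty\to1}\|D_r^{1/2}x\|_2\|D_w^{1/2}y\|_2 .$$
Take $\omega=(r,w)+u$. The second claim in (c) follows from (b) and $\|M[\omega]\|_F\le\sqrt{\mathrm{rank}(M)}\,\|M[\omega]\|$.

Part (d) follows from the stated properties of $h$, together with $h(2x;v)\le4h(x;v)$.

For (e), split $\Delta=\Delta'+\Delta''$ as after Definition 2.4, using $\tau=s\gamma$ and the weighting $u$. Then $\|\Delta'\|_1\le\gamma$ and $\|\Delta''[u]\|_F^2\le s\gamma^2$. Apply (b) to $\Delta''$. ∎

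### A.3 Proof of Lemma 2.5

Let $H_i(\omega)=\sum_jh(R_{ij};\tau r_iw_j)$. Define a map $F$ on weightings by
$$F(\omega)_i=\max\Big\{r_i^0,\ \sqrt{r_iH_i(\omega)/\gamma}\Big\}$$
on row coordinates, and symmetrically on column coordinates. Observe that
$$r_iH_i(\omega)=\sum_j\frac{R_{ij}^2}{|R_{ij}|/r_i+\tau w_j}.$$
If each coordinate of $\omega$ changes by a factor in $[e^{-a},e^a]$, then so does each denominator. Each coordinate of $F(\omega)$ therefore changes by a factor in $[e^{-a/2},e^{a/2}]$. So $F$ is a $1/2$-contraction in the metric $\|\log\omega-\log\omega'\|_\infty$.

Its fixed point $\bar\omega=(\bar r,\bar w)$ satisfies
$$\bar r_i=\max\{r_i^0,\ H_i(\bar\omega)/\gamma\},$$
and likewise for columns. In particular, $\bar\omega$ is balanced and lies within distance $\log(1+N\|R\|_1/\gamma)$ of $\omega^0$.

The procedure iterates $F$ from $\omega^0$ until this bound guarantees distance at most $\ln 2$, and returns twice the result. This takes the stated time, and the output satisfies $\bar\omega\le\omega\le4\bar\omega$. Increasing the weights preserves balance, so $\omega$ is balanced.

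To bound the mass, let $\omega'=(r',w')$ and split the sum $H(R;\tau,\bar\omega)$ into three parts.

- Rows with $\bar r_i<r_i'$ contribute at most $\gamma\sum_ir'_i$, by balance.
- Columns with $\bar w_j<w'_j$ contribute at most $\gamma\sum_jw'_j$.
- Every other entry has $\bar r_i\bar w_j\ge r'_iw'_j$, so these entries contribute at most $H(R;\tau,\omega')$.

Consequently,
$$|\bar\omega|\le|\omega^0|+2H(R;\tau,\bar\omega)/\gamma\le|\omega^0|+2|\omega'|+2H(R;\tau,\omega')/\gamma. \qquad∎$$

### A.4 Proof of Lemma 2.6

Assume $P\ne0$, since otherwise $u$ works. Index the $N$ rows and columns together by $a$. Let $\lambda_a$ be the Lewis weight bounds for the column space and the row space of $P$. Put $L=\sum_a\lambda_a=O(\mathrm{rank}\,P)$.

**The procedure.** Start with the uniform probability vector $\pi$ on $N$ coordinates. In each round, set $\omega=\pi+\lambda/L$, and return $\omega$ if (3) holds.

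Otherwise, let $U$ and $V$ contain the top $\min(2k,\mathrm{rank}\,P)$ left and right singular vectors of $P[\omega]$. Let $\ell_a$ be the squared norm of the row of $U$ or $V$ indexed by $a$. Set
$$g_a=\frac{\ell_a}{4k\omega_a},\qquad\pi_a\leftarrow\frac{\pi_a(1+g_a/L^2)}{1+\langle\pi,g\rangle/L^2}.$$
Fail after $\lfloor L^2\ln N\rfloor+1$ unsuccessful rounds. Each round is one SVD of a factored matrix, which gives the running time.

**The gains are bounded.** Since $\pi\le\omega$ and $\sum_a\ell_a\le4k$, we have $\langle\pi,g\rangle\le1$.

Next, let $y$ be a unit vector in the span of $U$. Then $z=D_r^{1/2}y$ lies in the column space of $P$, and $\|z\|_1\le\sqrt2$. Hence
$$r_iy_i^2=z_i^2\le2\lambda_i^2\le2L^2r_i^2 .$$
Maximizing over $y$ gives $\ell_i\le2L^2r_i$. The same holds for columns, so $0\le g_a\le L^2$.

**The gains favor $\pi^*$.** Write $\pi^*=(r^*,w^*)$ and $G=P-A^*$. The matrix $U^\top P[\omega]V$ is diagonal, and $U^\top A^*[\omega]V$ has rank at most $k$. By the Eckart–Young–Mirsky theorem for the nuclear norm,
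$$\begin{aligned}\sum_{l=k+1}^{2k}\sigma_l(P[\omega])&\le\|U^\top G[\omega]V\|_*\\&\le\|G[\pi^*]\|\cdot\|D_{r^*}^{1/2}D_r^{-1/2}U\|_F\cdot\|D_{w^*}^{1/2}D_w^{-1/2}V\|_F\\&\le\frac\Lambda2\sum_a\frac{\pi_a^*\ell_a}{\omega_a}=2k\Lambda\langle\pi^*,g\rangle.\end{aligned}$$
So $\langle\pi^*,g\rangle>4$ in every unsuccessful round.

**Termination.** For $x\in[0,1]$ we have $x/2\le\ln(1+x)\le x$. An unsuccessful round therefore lowers the relative entropy $\sum_a\pi_a^*\ln(\pi_a^*/\pi_a)$ by
$$\sum_a\pi_a^*\ln(1+g_a/L^2)-\ln(1+\langle\pi,g\rangle/L^2)\ge\frac2{L^2}-\frac1{L^2}=\frac1{L^2}.$$
The relative entropy is nonnegative and starts at no more than $\ln N$. Hence at most $L^2\ln N$ rounds are unsuccessful. ∎

### A.5 Proof of Lemma 2.8

**Part 1.** Suppose Step (a) does not reject. Apply (2) to $R_0$ with $\tau=m\gamma$. This gives $\|R_0'[\omega_1]\|\le\gamma$ and $\|R_0''[\omega_1]\|_F^2\le104m\gamma^2$. Therefore $\sigma_{m+1}(R_0[\omega_1])\le12\gamma$, and so
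$$\|(A-P)[\omega_1]\|\le24\gamma.$$

Suppose Step (c) does not reject either. By (3) with $\Lambda=3000\gamma$, we have $\|(P-B)[\omega_2]\|\le8\Lambda$. Thus, with $C_1=24024$,
$$\|(A-B)[\omega_1+\omega_2]\|\le C_1\gamma,\qquad|\omega_1+\omega_2|\le106. \tag{4}$$
The norm bound passes to $\omega_3\ge\omega_1+\omega_2$. By Fact 2.3(b) and (3), we also have
$$\|B-\widehat A\|_1\le\|(B-\widehat A)[\omega_2]\|_F\le8k\Lambda .$$

**Part 2.** By Fact 2.3(c), choose $\omega^*\ge u$ with $|\omega^*|=4$ and $\|\Delta[\omega^*]\|\le2\gamma$. We check the three possible rejections in turn.

*Step (a).* The matrix $E_0=A^*-B_0=R_0-\Delta$ has rank at most $2k$. By Fact 2.3(e), $\|E_0\|_1\le(K+1)\|\Delta\|_1\le4K\sqrt s\,\gamma$. Fact 2.3(c) then gives a weighting $\widetilde\omega$ of mass $4$ with
$$\|E_0[\widetilde\omega]\|_F^2\le2k(8K\sqrt s\,\gamma)^2\le m\gamma^2.$$
Since $m\ge s$, tameness and Fact 2.3(d) give $H(R_0;m\gamma,\omega^*+\widetilde\omega)\le4\gamma$. Lemma 2.5 yields $|\omega_1|\le8+64+32=104$.

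*Step (c).* We have $P-A^*=\Delta-(A-P)$, so $\|(P-A^*)[\omega^*+\omega_1]\|\le26\gamma$. The weighting $\omega^*+\omega_1$ has mass at most $108$. Normalizing it to mass $1$ gives $\pi^*$ with $\|(P-A^*)[\pi^*]\|\le26\cdot108\,\gamma\le3000\gamma$. By Lemma 2.6, REWEIGHT does not fail.

*Step (d).* Put $\omega'=\omega_1+\omega_2+\omega^*$, which has mass at most $110$. The matrix $E=A^*-B=(A-B)-\Delta$ has rank at most $3k$. By (4), $\|E[\omega']\|\le(C_1+2)\gamma$. Since $s\ge k$, Fact 2.3(d) gives
$$H(A-B;s\gamma,\omega')\le2\gamma+\frac{2\cdot3k(C_1+2)^2\gamma^2}{s\gamma}\le\big(2+6(C_1+2)^2\big)\gamma.$$
By Lemma 2.5,
$$|\omega_3|\le4\cdot106+8\cdot110+8\big(2+6(C_1+2)^2\big).$$
We define $C_2$ to be this number. ∎

### A.6 Proof of Lemma 2.7

Let $t=\mathrm{rank}(B)$. If $t=0$, return the empty set. Otherwise put $W=D_w^{-1/2}$, and let the columns of $V\in\mathbb R^{d\times t}$ be an orthonormal basis of the row space of $BW$.

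**The procedure.** Apply dual set sparsification to $V$ and $w$ to obtain $T$. Draw indices $j_1,\dots,j_s$ independently with probabilities $q_j=\|V^j\|_2^2/t$. Define
$$Y_0=TV(V^\top TV)^{-1},\qquad Y_1=\frac1s\sum_{l=1}^s\frac{e_{j_l}V^{j_l}}{q_{j_l}},\qquad M=V^\top Y_1,$$
$$Y=Y_1+Y_0(I-M).$$
Let $S$ index the nonzero rows of $Y$, so that $|S|\le s+4t\le s+8k$. Let $X$ consist of the rows of $\widetilde X=WYV^\top W^{-1}$ indexed by $S$. Then $A_SX=A\widetilde X$ and $\mathrm{rank}(X)\le t$.

**Reduction to the residual.** Since $V^\top Y_0=I$, we have $V^\top Y=I$. Together with $BW=BWVV^\top$, this gives $B\widetilde X=B$. Hence $A_SX-B=R\widetilde X$.

Write $\Phi(G)=\sum_i\|G^i\|_2$. Cauchy–Schwarz in each row gives
$$\|R\widetilde X\|_1\le\sqrt{|\omega|}\ \Phi(RWY).$$
Split $R=R'+R''$ as in (2), with $\tau=s\gamma$. For any $n\times d$ matrix $G$ and any matrix $Q$ with $d$ rows,
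$$\Phi(GWQ)\le\sqrt{|\omega|}\,\|G[\omega]Q\|_F,\qquad\Phi(R'WQ)\le\gamma\sum_j\sqrt{w_j}\,\|Q^j\|_2. \tag{5}$$
The first bound is Cauchy–Schwarz. The second is the triangle inequality combined with $\|R'_j\|_1\le\gamma w_j$. We now bound the three terms of
$$Y=V+(Y_1-V)+Y_0(I-M).$$

**The mean.** By (5), $\Phi(RWV)\le\sqrt{|\omega|t}\,\|R[\omega]\|=O(\sqrt k\,\gamma)$.

**The sampling error.** We have $\mathbf EY_1=V$ and $\mathbf E\|(Y_1-V)^j\|_2\le2\|V^j\|_2$. Therefore
$$\mathbf E\,\Phi(R'W(Y_1-V))\le2\gamma\sum_j\sqrt{w_j}\,\|V^j\|_2\le2\gamma\sqrt{|\omega|t}.$$
By independence of the samples and (2),
$$\mathbf E\|R''[\omega](Y_1-V)\|_F^2\le\frac1s\sum_{j:q_j>0}\frac{\|R''[\omega]_j\|_2^2\,\|V^j\|_2^2}{q_j}\le t\gamma^2|\omega|.$$
So by (5), this term also contributes $O(\sqrt k\,\gamma)$ in expectation.

**The correction.** The matrix $M$ is an average of $s$ independent symmetric matrices, each with mean $I$ and second moment $tI$. Hence $\mathbf E(I-M)^2=\frac{t-1}sI$. Since $Y_0$ is deterministic,
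$$\mathbf E\,\Phi(RWY_0(I-M))\le\sqrt{t/s}\ \Phi(RWY_0).$$
Write $Y_0=T^{1/2}Q$ with $Q=T^{1/2}V(V^\top TV)^{-1}$. Then $Q^\top Q=(V^\top TV)^{-1}\preceq4I$, so $\Phi(RWY_0)\le2\Phi(RWT^{1/2})$. By (2) and (5),
$$\begin{aligned}\Phi(RWT^{1/2})&\le\gamma\sum_j\sqrt{T_{jj}w_j}+\Big(|\omega|\,s\gamma^2\sum_jT_{jj}w_j\Big)^{1/2}\\&\le\gamma\sqrt{4t|\omega|}+\gamma|\omega|\sqrt s=O(\sqrt s\,\gamma).\end{aligned}$$
The second line uses that $T$ has at most $4t$ nonzero entries and that $\sum_jT_{jj}w_j\le|\omega|$. The correction therefore contributes $\sqrt{t/s}\cdot O(\sqrt s\,\gamma)=O(\sqrt k\,\gamma)$. ∎

## B Hardness Result

**An overview of the hardness result.** As in the worst case construction of [SWZ17], we put a large, generic signal in $k$ rows. Any good fit must reproduce it, and for most columns this forces the coefficient vector to be long. The remaining rows are pure noise.

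Half of the noise entries are zero, so on those entries any noise imported from the selected columns is paid for in full. A truncated Pareto tail makes the imported noise large however the coefficients are spread.

In this appendix $n=d$, $p>1$ is fixed, and $\bar p=\min(p,2)$. Put $\alpha=(1+p)/2$ if $p<2$, and $\alpha=2$ otherwise. Let $q=\alpha/(\alpha-1)\ge2$ and $\theta=s^{1/\bar p-1/\alpha}$. Note that
$$\theta s^{-1/q}=s^{1/\bar p-1}\ge1/s. \tag{6}$$

### B.1 The Noise Distribution

**Lemma B.1.** *There is a symmetric variable $Z$ with $\Pr[Z=0]=1/2$, $|Z|\le3s$, $\mathbf E|Z|\ge1/2$ and $\mathbf E|Z|^p=O_p(1)$, whose independent copies satisfy*
$$\mathbf E\Big|\sum_{l=1}^sx_lZ_l\Big|\ge\frac\theta5\|x\|_\alpha\qquad\text{for all }x\in\mathbb R^s.$$

*Proof.* Assume $\|x\|_\alpha=1$. Let $\zeta$ take the values $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$.

If $p\ge2$, take $Z=\zeta$. Here $\theta=1$. The sum has second moment $1/2$ and fourth moment at most $3/4$. By Hölder's inequality, its first absolute moment is at least $(1/2)^{3/2}(3/4)^{-1/2}>1/5$.

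If $p<2$, take $Z=\zeta(1+\theta Y)$. Here $Y$ is independent of $\zeta$, takes values in $[1,(2s)^{1/\alpha}]$, and has $\Pr[Y\ge y]=y^{-\alpha}$ on that interval. Then $|Z|\le1+2s^{1/p}\le3s$, and
$$\theta^p\,\mathbf EY^p\le s^{1-p/\alpha}\cdot\frac p{p-\alpha}(2s)^{p/\alpha-1}=O_p(1).$$

Coordinates with $|x_l|<(2s)^{-1/\alpha}$ contribute at most $1/2$ to $\sum_l|x_l|^\alpha$. Every other coordinate satisfies $\Pr[|x_lZ_l|\ge\theta]\ge|x_l|^\alpha/2$. Thus $\max_l|x_lZ_l|\ge\theta$ with probability at least $1-e^{-1/4}>1/5$. Averaging over the independent signs gives $\mathbf E|\sum_lx_lZ_l|\ge\mathbf E\max_l|x_lZ_l|$, which finishes the proof. ∎

### B.2 The Signal

**Lemma B.2.** *If $n\ge3$ and $n\ge k^q\ln n$, there is $V\in\{\pm1\}^{k\times n}$ with the following property. For every $S$ with $|S|\le s$, at least $n/2$ indices $j$ satisfy*
$$\|V_S^\top V_j\|_q\le3\sqrt{qk}\,s^{1/q}. \tag{7}$$

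*Proof.* Choose $V$ uniformly at random and condition on $V_i$. The variables $|\langle V_i,V_j\rangle|^q$, $j\ne i$, are independent and lie in $[0,k^q]$. By Khintchine's inequality, each has mean at most $(qk)^{q/2}$.

By Hoeffding's inequality, their sum exceeds $2n(qk)^{q/2}$ with probability at most $e^{-2n/k^q}\le n^{-2}$. The term $j=i$ equals $k^q\le n$. So some $V$ satisfies
$$\sum_j|\langle V_i,V_j\rangle|^q\le3n(qk)^{q/2}\quad\text{for every }i.$$
Summing over $i\in S$ shows that at least $n/2$ indices $j$ have $\|V_S^\top V_j\|_q^q\le6s(qk)^{q/2}$. This implies (7), since $6^{1/q}<3$. ∎

### B.3 A "For All" Guarantee

The set $S$ and the coefficients may depend on the noise, so we need a uniform estimate.

**Lemma B.3.** *Let $\Delta$ consist of independent copies of the variable in Lemma B.1. With probability at least $1-1/n$, for every $j$ and every $x\in\mathbb R^n$ with $x_j=0$,*
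$$\sum_{i>k}|\Delta_{ij}-\Delta^ix|\ge\sum_{i>k}|\Delta_{ij}|+\frac{n-k}2\,\mathbf E\Big|\sum_lx_lZ_l\Big|-18s\sqrt{n\ln n}\,\|x\|_1.$$

*Proof.* Fix $j$ and let
$$\psi_i(y)=\mathbf 1\{\Delta_{ij}=0\}\,|y|-\mathrm{sign}(\Delta_{ij})\,y .$$
This function is $1$-Lipschitz and positively homogeneous, and $|\Delta_{ij}-y|\ge|\Delta_{ij}|+\psi_i(y)$. Since $x_j=0$, independence gives $\mathbf E\psi_i(\Delta^ix)=\frac12\mathbf E|\sum_lx_lZ_l|$.

By homogeneity, it suffices to bound
$$D=\sup_{\|x\|_1\le1,\ x_j=0}\ \sum_{i>k}\big(\mathbf E\psi_i(\Delta^ix)-\psi_i(\Delta^ix)\big).$$
Apply (SC) to the functions $-\psi_i$. Since the entries of $\Delta$ are at most $3s$ in absolute value,
$$\mathbf ED\le2\,\mathbf E\Big\|\sum_{i>k}\xi_i\Delta^i\Big\|_\infty\le6s\sqrt{2n\ln(2n)}\le12s\sqrt{n\ln n}.$$
Changing one row changes $D$ by at most $6s$. By McDiarmid's inequality, $D>18s\sqrt{n\ln n}$ with probability at most $n^{-2}$. A union bound over $j$ completes the proof. ∎

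### B.4 Main Result

**Theorem B.4** (Formal version of Theorem 1.2). *For every $p>1$ there are $c_p,C_p>0$ with the following property. Let $k,s\ge1$ and $n\ge(2ks)^{C_p}$. There are a matrix $A^*\in\mathbb R^{n\times n}$ of rank at most $k$ and a symmetric $Z$ with $\mathbf E|Z|^p\le C_p(\mathbf E|Z|)^p$ such that, if $\Delta$ consists of independent copies of $Z$ and $A=A^*+\Delta$, then with probability at least $1-2/n$ every $S$ with $|S|\le s$ satisfies*
$$\min_X\|A_SX-A\|_1\ge\big(1+c_p\sqrt k\,s^{1/\bar p-1}\big)\|\Delta\|_1.$$

*Proof.* Take $Z$ from Lemma B.1 and $V$ from Lemma B.2. Let the first $k$ rows of $A^*$ be $nV$, and let the other rows be zero. Condition on the event of Lemma B.3.

Fix $S$, an index $j\notin S$, and a vector $x$ supported on $S$. The first $k$ coordinates of $Ax-A_j$ have $\ell_1$ norm at least
$$n\|Vx-V_j\|_1-3ks\|x\|_1-3ks.$$
Lemmas B.1 and B.3, with $n-k\ge n/2$, show that the other coordinates have $\ell_1$ norm at least
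$$\|\Delta_j\|_1-3ks+\frac{n\theta}{20}\|x\|_\alpha-18s\sqrt{n\ln n}\,\|x\|_1 .$$
By Hölder's inequality and (6), $\|x\|_1\le s^{1/q}\|x\|_\alpha\le s\theta\|x\|_\alpha$. For $C_p$ large enough, $s(3ks+18s\sqrt{n\ln n})\le n/40$. Adding the two bounds gives
$$\|Ax-A_j\|_1\ge\|\Delta_j\|_1-6ks+n\|Vx-V_j\|_1+\frac{n\theta}{40}\|x\|_\alpha. \tag{8}$$

Put $\mu=\sqrt k\,s^{1/\bar p-1}/(240\sqrt q)$. We claim that if $j$ satisfies (7), the last two terms of (8) sum to at least $n\mu$. This is clear when $\|Vx-V_j\|_1\ge k/2$. Otherwise, since $V_j$ is a sign vector,
$$\frac k2\le\langle V_j,Vx\rangle\le\|x\|_\alpha\|V_S^\top V_j\|_q\le3\sqrt{qk}\,s^{1/q}\|x\|_\alpha,$$
and the claim follows from (6).

Now sum (8) over $j\notin S$. At least $n/2-s$ of these indices satisfy (7), and the columns in $S$ contribute at most $3s^2n$ to $\|\Delta\|_1$. Therefore
$$\min_X\|A_SX-A\|_1\ge\|\Delta\|_1-3s^2n-6ksn+(n/2-s)n\mu\ge\|\Delta\|_1+\frac{n^2\mu}4.$$
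The last step holds for large $C_p$, because $\mu\ge1/(240\sqrt q\,s)$.

Finally, Chebyshev's inequality gives $\|\Delta\|_1\le(\mathbf E|Z|+1)n^2=O_p(n^2)$, except with probability $9s^2/n^2\le1/n$. This proves the theorem. ∎

The ratio in Theorem B.4 exceeds $1+\epsilon$ whenever $s<(c_p\sqrt k/\epsilon)^{\bar p/(\bar p-1)}$. Taking the largest such integer $s$ gives Theorem 1.2, which matches Theorem 1.1 up to a factor depending only on $p$.
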